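\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\Q{\mathbb Q}\newcommand\Z{\mathbb Z}\newcommand\F{\mathbb F}\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}\newcommand\cX{\mathcal X}\newcommand\cU{\mathcal U}
\newcommand\GL{\mathrm{GL}}\newcommand\SL{\mathrm{SL}}\newcommand\Hom{\mathrm{Hom}}
\newcommand\Sym{\mathrm{Sym}}\newcommand\Num{\mathrm{Num}}\newcommand\Pow{\mathrm{Pow}}
\newcommand\Gr{\mathrm{Gr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Congruence numbers of modular forms at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a newform of weight $k$ and level prime to $p$, we determine the $p$-adic valuation of the ratio of its congruence number to its cohomological congruence number, with an error $O(\log k)$ that is uniform in the level. The answer is an explicit function of the slope, and it holds for every prime, including $p=2$. We show that the converse to Hida's theorem on congruence primes fails when $p$ is smaller than the weight, and that cohomology with coefficients in integer-valued polynomials detects the missing congruences.
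\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and embeddings of $\bar\Q$ in $\C$ and in $\C_p$. Write $v$ for the valuation of $\C_p$ with $v(p)=1$, and $|\cdot|=p^{-v}$. Let $f$ be a normalised newform of weight $k=r+2\geq3$ on $\Gamma=\Gamma_1(N)$, where $p\nmid N$, and let $\nu=v(a_p(f))\in[0,\infty]$ be its slope. Let $E$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$. Let $\mathbb T$ be the $\cO$-algebra generated by all Hecke operators on $S_k(\Gamma,\cO)$, and let $e_f\in\mathbb T[1/p]$ be the idempotent of $f$. \emph{All logarithms are to the base $p$, and all implied constants depend on $p$ alone.}

There are two classical measures of the congruences satisfied by $f$. The first is the valuation $c(f)$ of its \emph{congruence number}. This is the largest $c$ such that $f\equiv f'\bmod p^c$ for some $f'\in S_k(\Gamma,\cO)$ with $e_ff'=0$. Equivalently, $p^{c(f)}$ is the denominator of $e_f$ in $\mathbb T$, and also the operator norm of $e_f$ on $S_k(\Gamma,\cO)$.

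The second is cohomological. Let $V$ be the space of homogeneous polynomials of degree $r$ in $X,Y$ over $\Q_p$. For a $\GL_2(\Z_p)$-stable lattice $M\subset V$, let $H(M)$ be the image of $H^1_c(\Gamma,M\otimes\cO)$ in the parabolic cohomology $H^1_{\rm par}(\Gamma,V\otimes E)$. Let $p^{c(f,M)}$ be the operator norm of $e_f$ with respect to $H(M)$. The usual choice of $M$ is the lattice $\Sym$ of polynomials with coefficients in $\Z_p$. Then $c(f,\Sym)$ is the valuation of the \emph{cohomological congruence number}, that is, of the exponent of Hida's congruence module. It plays the role of the modular degree in higher weight.

One always has $c(f,\Sym)\leq c(f)$. Hida \cite{Hi81a} related the cohomological number to the adjoint $L$-value of $f$, and deduced that the large primes dividing this value are congruence primes. The converse asks whether $c(f)>0$ implies $c(f,\Sym)>0$. It was treated by Hida \cite{Hi81b} at ordinary primes and proved by Ribet \cite{Ri} for $p\geq k$. The equality $c(f)=c(f,\Sym)$ holds whenever the cohomology is locally free over $\mathbb T$. Under hypotheses on the residual representation, this is known for $p>k$ \cite{FJ,DFG} and for ordinary forms \cite{Wi}; see \cite{KO} for its use in comparing periods. For elliptic curves the equality holds when $p^2\nmid N$ \cite{ARS}. To my knowledge, no comparison was known for non-ordinary forms whose weight is large relative to $p$. That is the case treated here.

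Put
\[
\Psi(\nu)=\sum_{m\geq1}\min\Big(\nu,\ \frac{k-2}{p^m(p+1)}\Big).
\]
Our first result, proved in \S5, needs no hypothesis on $p$, on the slope or on the residual representation.

\begin{theorem}\label{ThmA}
For every newform $f$ of weight $k\geq3$, level prime to $p$ and slope $\nu$,
\[
c(f)=c(f,\Sym)+\Psi(\nu)+O(\log k).
\]
\end{theorem}

The function $\Psi$ is non-decreasing, and $\Psi(\nu)=\nu\log(k/\nu)+O(\nu)$ for $0<\nu\leq k$. Summing the series gives the following.

\begin{cor}\label{cor1}
(a) One has $c(f)\geq\Psi(\nu)-O(\log k)$.

(b) If $\nu\geq\frac{k-2}{p(p+1)}$, for instance if $a_p(f)=0$, then $c(f)-c(f,\Sym)=\frac{k}{p^2-1}+O(\log k)$.

(c) If $\nu$ and $k$ exceed a constant depending only on $p$, then $H(\Sym)$ is not free over $\mathbb T$ at the maximal ideal of $f$.
\end{cor}

Theorem \ref{ThmA} also extends Hida's formula for the congruence number to all primes of good reduction. Suppose that $f$ has trivial character. Write the class of $f(\tau)(X-\tau Y)^rd\tau$ as $\Omega^+\varphi^++\Omega^-\varphi^-$, where the $\varphi^\pm$ are algebraic classes of the two signs which are primitive in $H(\Sym)$. Put
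\[
\mathcal P(f)=\frac{(2i)^{k-1}}{\Omega^+\Omega^-}\int_{\Gamma\backslash\mathbb H}|f(x+iy)|^2\,y^{k-2}\,dx\,dy\in\bar\Q .
\]
By the Rankin--Selberg formula, this is a normalisation of the algebraic part of $L(1,\mathrm{Ad}f)$.

\begin{cor}\label{cor2}
If $f$ has trivial character, then $c(f)=v(\mathcal P(f))+\Psi(\nu)+O(\log k)$.
\end{cor}

Our second result says that the term $\Psi(\nu)$ is due to the choice of lattice. Let $\Num\subset V$ be the lattice of polynomials which take values in $\Z_p$ on $\Z_p^2$. Let $\Pow\subset V$ be the lattice spanned by the powers $(aX+bY)^r$ with $a,b\in\Z_p$. Both equal $\Sym$ when $r<p$.

\begin{theorem}\label{ThmB}
For $M=\Num$ and for $M=\Pow$, one has $0\leq c(f)-c(f,M)\leq O(\log k)$.
\end{theorem}

I do not determine the error terms. When $\nu$ is bounded, the error in Theorem \ref{ThmA} can be as large as the main term. Nevertheless the two numbers can already differ in slope $1$, and the converse to Hida's theorem is false. This is shown in \S6.

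\begin{theorem}\label{ThmC}
Let $p=13$. There are infinitely many eigenforms $f$ of level one and slope $1$ with $c(f)>0$ and $c(f,\Sym)=0$.
\end{theorem}

The proofs go as follows. An eigenclass of $f$ gives a map from Breuil's representation $(\mathrm{ind}\,V)/(T-a_p)$ of $\GL_2(\Q_p)$ \cite{Br} to completed cohomology, and hence an invariant seminorm on that representation. In \S3 we compute the relative sizes of $\Pow$, $\Sym$ and $\Num$ for any such seminorm. The upper bounds come from explicit functions on the Bruhat--Tits tree. The lower bounds are the main difficulty. For them we pass to Amice transforms, as Berger and Breuil do \cite{BB}, and use a differential equation of order two to show that the coefficients of these transforms have no long gaps. In \S4, Poincar\'e duality turns the local result into the formula $c(f,\Num)=c(f,\Sym)+\Psi(\nu)+O(\log k)$. In \S5 we show that Faltings' embedding of cusp forms in cohomology \cite{Fa} matches the $q$-expansion norm with the norm defined by $\Num$, up to a power of $k$. The description of this embedding by cup products on the perfectoid modular curve, and the use of $q$-expansions to see that it is injective, are due to Howe \cite{Ho} and Pan \cite{Pa}. What we add there is the estimate.

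\section{Background}

Let $G=\GL_2(\Q_p)$, $K=\GL_2(\Z_p)$ and $L=1+\log k$. We use freely that $v\big(\binom rj\big)\leq\log r$ and that $0\leq\frac n{p-1}-v(n!)\leq1+\log n$ for $n\geq1$.

\subsection{Lattices of polynomials}
We view $P\in V$ as a function on column vectors and put $gP=P\circ g^{-1}$ for $g\in G$. The lattices $\Pow\subset\Sym\subset\Num$ are stable under $P\mapsto P\circ\delta$ for every $\delta\in M_2(\Z_p)$. The rule
\[
\langle(bX-aY)^r,P\rangle=P(a,b)
\]
defines an $\SL_2$-invariant perfect pairing on $V$. Let $M^\vee$ be the dual of a lattice $M$. Then $\Pow^\vee=\Num$, and $\Sym^\vee$ is spanned by the $\binom rjX^jY^{r-j}$. Hence
\begin{equation}\label{symdual}
p^{\lfloor\log r\rfloor}\Sym\subset\Sym^\vee\subset\Sym .
\end{equation}

Let $\Lambda^\circ=\Z_p^2$. For a lattice $\Lambda=g\Lambda^\circ$ and $P\in V\otimes\C_p$, let $|P|_\Lambda$ be the Gauss norm of $P\circ g$. Thus $|P|_{p\Lambda}=p^{-r}|P|_\Lambda$. We write $\Lambda'\prec\Lambda$ if $\Lambda'$ is a sublattice of index $p$. Call $\Lambda\subset\Lambda^\circ$ \emph{cyclic of depth $m$} if $\Lambda^\circ/\Lambda\cong\Z/p^m$. The cyclic lattices are the vertices of the Bruhat--Tits tree, and all other sublattices of $\Lambda^\circ$ lie in $p\Lambda^\circ$. Put
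\[
n_m=\frac{rp^{1-m}}{p+1},\qquad \nu_0=\min\Big(\nu,\frac r{p+1}\Big).
\]
Since $\sum_{i>m}n_i=n_m/(p-1)$, we have, with $0\cdot\infty=0$,
\begin{equation}\label{minform}
\nu_0+\Psi(\nu)=\sum_{i\geq1}\min(\nu,n_i)=\min_{m\geq0}\Big(m\nu+\frac{n_m}{p-1}\Big).
\end{equation}

\begin{lemma}\label{jensen}
(a) For $0\neq P\in V\otimes\C_p$, one has $\sum_{\Lambda'\prec\Lambda}\log|P|_{\Lambda'}\geq(p+1)\log|P|_\Lambda-r$.

(b) Let $P\in\Num$. If $\Lambda$ is cyclic of depth $m$, then $\log|P|_\Lambda\leq n_m/(p-1)$. If $\Lambda\subset p\Lambda^\circ$, then $\log|P|_\Lambda\leq-r/3$.
\end{lemma}

\begin{proof}
(a) Factor $P$ into linear forms. The norm of a linear form drops on at most one $\Lambda'$, and there by a factor of at most $p$.

(b) Consider the function $\log|P|_\Lambda-n_m/(p-1)$ on the tree, where $m$ is the depth of $\Lambda$. It is subharmonic. At the root this follows from (a), since $(p+1)(n_0-n_1)=(p-1)r$. At any other vertex, the lattices $\Lambda'\prec\Lambda$ are the $p$ children and $p$ times the parent, so it follows from (a) and $pn_{m+1}+n_{m-1}=(p+1)n_m$. Since $P\in\Num$, we have $|P|_\Lambda\leq1$ at all vertices of large depth. The maximum principle gives the first claim. The second follows from the case $m=0$, as $n_0/(p-1)\leq2r/3$.
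\end{proof}

\subsection{The Hecke operator}
Let $B$ be an $E$-Banach space with $\|B\|\subset|E|$, on which $G$ acts by linear isometries. Let $x:V\to B$ be a $K$-equivariant linear map. For $\Lambda=g\Lambda^\circ$ put $x_\Lambda(P)=g\,x(g^{-1}P)$, which depends only on $\Lambda$. We call $x\neq0$ an \emph{eigenmap of slope $\nu$} if
\begin{equation}\label{hecke}
\sum_{\Lambda\prec\Lambda^\circ}x_\Lambda=a\,x,\qquad x_{p\Lambda^\circ}=\varepsilon p^rx,
\end{equation}
for some $a,\varepsilon\in E$ with $v(a)=\nu$ and $|\varepsilon|=1$. For a lattice $M\subset V$ put $\|x\|_M=\sup_{P\in M}\|x(P)\|$. Then $\|x_\Lambda(P)\|\leq\|x\|_{\Sym}|P|_\Lambda$. Iterating \eqref{hecke} gives
\begin{equation}\label{heckem}
a^mx=\sum_{\Lambda\text{ cyclic of depth }m}x_\Lambda+\big(\text{a sum of maps }x_\Lambda\text{ with }\Lambda\subset p\Lambda^\circ\big).
\end{equation}

\subsection{Cohomology}\label{coh}
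Cohomology is taken with coefficients extended to $\cO$ or $E$, and a lattice in an $E$-vector space defines a norm on it. Put $H=H^1_{\rm par}(\Gamma,V)$. Let $H^\sharp(M)$ be the intersection of $H$ with the image of $H^1(\Gamma,M)$. We recall three groups of standard facts.

(H1) Let $\Delta_0$ be the group of divisors of degree zero on $\mathbb P^1(\Q)$. As in \cite{AS}, we take $H^1_c(\Gamma,M)=\Hom_\Gamma(\Delta_0,M)$. There is an exact sequence
\[
\textstyle\bigoplus_cM^{\Gamma_c}\to H^1_c(\Gamma,M)\to H^1(\Gamma,M)\to\bigoplus_cH^1(\Gamma_c,M),
\]
where $c$ runs over the cusps. On the kernel of $H^1_c(\Gamma,V)\to H$, the eigenvalues of $T_p$ are of the form $\zeta+\zeta'p^{k-1}$ with $\zeta,\zeta'$ roots of unity, so they are units. The algebra $\mathbb T$ acts on $H$. The space $e_fH$ is the sum of two lines, on which the involution $\iota$ defined by $\mathrm{diag}(-1,1)$ acts by $+1$ and $-1$. For $M=\Pow,\Sym,\Num$, all Hecke operators preserve $H^1_c(\Gamma,M)$. In particular $c(f,M)\leq c(f)$.

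(H2) Under the cup product, the dual of $H(M)$ is $H^\sharp(M^\vee)$, up to a bounded power of $p$. This is Poincar\'e duality if $\Gamma$ is torsion free, and in general one restricts to $\Gamma\cap\Gamma(3)$. The Atkin--Lehner matrix $w_N$ lies in $K$. Twisting the cup product by it gives a pairing $[\ ,\ ]$ with the same property, for which $\mathbb T$ is self-adjoint.

(H3) Let $\widetilde H^1_c$ and $\widetilde H^1$ be the Banach spaces with unit balls $H^1_c(\Gamma,\mathcal C(K,\cO))$ and $H^1(\Gamma,\mathcal C(K,\cO))$. These are the completed cohomology groups of tame level $\Gamma_1(N)$, and $G$ acts on them by isometries. For a class $\varphi$ with coefficients in $V$, and $P\in V$, let $x_\varphi(P)$ be the image of $\varphi$ under the map $V\to\mathcal C(K,E)$ given by $Q\mapsto(\kappa\mapsto\langle Q,\kappa P\rangle)$. By \cite[\S4]{Em}, $\varphi\mapsto x_\varphi$ gives Hecke equivariant isomorphisms
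\[
H^1_c(\Gamma,V)\cong\Hom_K(V,\widetilde H^1_c),\qquad H^1(\Gamma,V)\cong\Hom_K(V,\widetilde H^1).
\]
Up to a diamond operator, $T_p$ corresponds to $x\mapsto\sum_{\Lambda\prec\Lambda^\circ}x_\Lambda$. The scalar $p\in G$ acts by a diamond operator. So a non-zero class with the Hecke eigenvalues of $f$ gives an eigenmap of slope $\nu$.

\subsection{Wronskians}
For a Laurent series $F=\sum F_nt^n$ put $|F|_\rho=\sup_n|F_n|p^{-n\rho}$. The function $\log|F|_\rho$ is convex in $\rho$. Let $D=t\,d/dt$. The next lemma is a form of an estimate of Dwork and Robba \cite{DR}.

\begin{lemma}\label{wronski}
Let $F^{(1)},\dots,F^{(m)}$ be power series converging for $|t|\leq1$. Let $\Delta$ be an $m\times m$ minor of the matrix of their coefficients in degrees at most $n$, where $n\geq1$. Then
\[
|\Delta|\leq n^{m(m-1)/2}\,\big|\det\big(D^{i-1}F^{(j)}\big)_{1\leq i,j\leq m}\big|_0 .
\]
\end{lemma}

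\begin{proof}
Replacing $D$ by $d/dt$ changes the Wronskian by a power of $t$, so we may do this. Let $\mathcal F$ be the fraction field of $\C_p\langle t\rangle$, with the norm $|\cdot|_0$. Consider the ring homomorphism $\tau:\mathcal F\to\mathcal F[y]/(y^{n+1})$ given by $F\mapsto F(t+y)$. For $F\neq0$, the element $\tau(F)/F$ has integral coefficients and constant term $1$.

We show by induction on $m$ that the bound holds for all minors of the coefficient matrix of $\tau F^{(1)},\dots,\tau F^{(m)}$, for any non-zero $F^{(j)}\in\mathcal F$. Setting $t=0$ then gives the lemma. Dividing all the $F^{(j)}$ by $F^{(1)}$ divides both the largest norm of a minor and the norm of the Wronskian by $|F^{(1)}|_0^m$. So assume $F^{(1)}=1$. The Wronskian is then that of the derivatives of $F^{(2)},\dots,F^{(m)}$. For $1\leq i\leq n$, the $i$-th coefficient of $\tau F$ is $1/i$ times the $(i-1)$-st coefficient of $\tau(dF/dt)$, and $|1/i|\leq n$. So passing to the $m-1$ derivatives costs a factor of at most $n^{m-1}$.
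\end{proof}

\section{The local estimate}

\begin{theorem}\label{local}
Let $x$ be an eigenmap of slope $\nu>0$. Then
\[
\log\frac{\|x\|_{\Pow}}{\|x\|_{\Sym}}=-\nu_0+O(L),\qquad
\log\frac{\|x\|_{\Num}}{\|x\|_{\Sym}}=\nu_0+\Psi(\nu)+O(L).
\]
\end{theorem}

The statement is trivial for bounded $r$, so throughout this section $r$ is large in terms of $p$. We normalise $\|x\|_{\Sym}=1$ and write $\|P\|=\|x(P)\|$, a $K$-invariant seminorm on $V$. We identify a polynomial $Q(z)$ of degree at most $r$ with $Y^rQ(X/Y)$. Then $\|z^j\|=\|z^{r-j}\|$.

For $0\leq b<p$ let $g_b=\left(\begin{smallmatrix}p&b\\0&1\end{smallmatrix}\right)$, so that $g_b^{-1}Q=Q(b+pz)$. The lattices $\Lambda\prec\Lambda^\circ$ are the $\Lambda_b=g_b\Lambda^\circ$ and $\Lambda_\infty=\Z_p\oplus p\Z_p$. Define $\sigma\geq0$ by
\[
p^{-\sigma}=\max_{0\leq j\leq r}p^{-j}\|z^j\| .
\]
Thus $\|x_\Lambda\|_{\Sym}=p^{-\sigma}$ for $\Lambda=\Lambda_0$, and so, by $K$-invariance, for every $\Lambda\prec\Lambda^\circ$.

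\begin{lemma}\label{sigma}
Let $i=\lfloor\frac{r+1}{p+1}\rfloor$. Then $\min(\nu,i)\leq\sigma\leq\min\big(\nu,\frac r{p+1}+\log r\big)$. In particular $\sigma=\nu_0+O(L)$ and $\sigma\leq2r/5$.
\end{lemma}

\begin{proof}
The inequality $\sigma\leq\nu$ follows from \eqref{hecke}.

Let $j<i$. Choose $Q\in\Z_p[z]$ of degree less than $pi$ with $Q\equiv z^j\bmod z^i$ and $Q\equiv0\bmod(z-b)^i$ for $0<b<p$. Its degree is at most $r-i$. Hence $|Q|_\Lambda\leq p^{-i}$ for each $\Lambda\prec\Lambda^\circ$ other than $\Lambda_0$, while $Q(pz)\equiv p^jz^j\bmod p^i$. Applying \eqref{hecke} to $Q$ gives $p^{-j}\|z^j\|\leq\max(|a|,p^{-i})$. This bound is trivial for $j\geq i$. So $\sigma\geq\min(\nu,i)$.

By the Hahn--Banach theorem there is a functional $\lambda:B\to E$ of norm at most $1$ with $|\lambda x(z^j)|=1$ for some $j$. The binary form
\[
F(\alpha,\beta)=\lambda x\big((\alpha X+\beta Y)^r\big)=\sum_j\tbinom rj\lambda x(z^j)\,\alpha^j\beta^{r-j}
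\]
satisfies $|F|_{\Lambda^\circ}\geq1/r$ and $|F|_{\Lambda_0}\leq p^{-\sigma}$. The second bound holds for every $\lambda$ of norm at most $1$. Replacing $\lambda$ by its $K$-translates, we get $|F|_\Lambda\leq p^{-\sigma}$ for all $\Lambda\prec\Lambda^\circ$. Lemma \ref{jensen}(a) now gives $\sigma\leq\frac r{p+1}+\log r$.
\end{proof}

Choose $i_1\leq r/2$ with $\|z^{i_1}\|=1$, and $i_2$ with $\|x_{\Lambda_\infty}(z^{i_2})\|=p^{-\sigma}$. Fix a functional $\lambda$ of norm at most $1$ which attains the norms of both $x(z^{i_1})$ and $x_{\Lambda_\infty}(z^{i_2})$. If $\lambda_1$ and $\lambda_2$ attain them separately, then one of $\lambda_1,\lambda_2,\lambda_1+\lambda_2$ will do. For $g\in G$ and $\deg Q\leq r$ put
\[
u_g(Q)=\lambda\big(g\,x(Q)\big),\qquad u'_g(Q)=\lambda\big(g\,x_{\Lambda_\infty}(Q)\big).
\]
Since $g_b\Lambda_\infty=p\Lambda^\circ$, we have
\begin{equation}\label{indep}
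u'_{gg_b}\big(Q(b+pz)\big)=\varepsilon p^ru_g(Q)\qquad(0\leq b<p,\ \deg Q\leq r).
\end{equation}
From this and \eqref{hecke} we obtain
\begin{equation}\label{rec}
\begin{split}
\varepsilon p^{r+1}u_g(Q)&=\sum_bu'_{gg_b}\big(Q(b+pz)\big),\\
a\,u_g(Q)-u'_g(Q)&=\sum_bu_{gg_b}\big(Q(b+pz)\big).
\end{split}
\end{equation}
The following is a version of the extension theorem of Amice--V\'elu \cite{AV} and Vishik, with explicit bounds.

\begin{lemma}\label{extend}
The functionals $u_g,u'_g$ extend to $E[z]$ so that \eqref{rec} holds for all $Q$, and so that for all $g$ and all $j\geq0$
\begin{equation}\label{moments}
|u_g(z^j)|\leq\min(p,\,p^{j-\sigma}),\qquad|u'_g(z^j)|\leq\min(p^{1-\sigma},\,p^{j-r}).
\end{equation}
\end{lemma}

\begin{proof}
For $j\leq r$ the bounds follow from $|u_g(z^j)|\leq\|z^j\|$ and $|u'_g(z^j)|\leq p^{j-r}\|z^{r-j}\|$. Let $j>r$, and suppose that the extension has been made in lower degrees. For $Q=z^j$ the equations \eqref{rec} read
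\begin{align*}
u_g(z^j)&=\varepsilon^{-1}p^{j-r-1}\textstyle\sum_bu'_{gg_b}(z^j)+\alpha_g,\\
u'_g(z^j)&=a\,u_g(z^j)-p^j\textstyle\sum_bu_{gg_b}(z^j)+\beta_g .
\end{align*}
Here $\alpha_g$ and $\beta_g$ involve only lower degrees, and \eqref{moments} gives $|\alpha_g|\leq p$ and $|\beta_g|\leq p^{-\sigma}$. Substitute the second equation in the first. As $|a|<1$, we get a contraction on the space of bounded functions of $g$. Its fixed point satisfies $|u_g(z^j)|\leq p$. Then $|u'_g(z^j)|\leq p^{1-\sigma}$, because $\sigma\leq\nu$. The other two bounds follow from these, since $j>r$.
\end{proof}

Fix $\pi\in\C_p$ with $\pi^{p-1}=-p$. For a functional $u$ on $E[z]$, consider the rescaled Amice transform
\[
\hat u(t)=\sum_{n\geq0}u\Big(\binom zn\Big)\pi^nt^n .
\]
Since $|\pi^n/n!|\leq1$, we have
\begin{equation}\label{amice}
|\hat u|_\rho\leq\sup_jp^{-j\rho}|u(z^j)|\qquad(\rho\geq0).
\end{equation}
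Put $\chi(t)=((1+\pi t)^p-1)/(p\pi)$. This polynomial has integral coefficients, vanishes at $0$ and reduces to $t-t^p$. So $|\chi|_\rho=p^{-\rho}$ for $\rho\geq0$, and $|\chi|_\rho=p^{-p\rho}$ for $\rho\leq0$. The transform of $Q\mapsto u(Q(b+pz))$ is $(1+\pi t)^b\,\hat u(p\chi)$.

Let $w=\hat u_1$, $w'=\hat u'_1$ and $h=aw-w'$, where $1$ is the identity of $G$. Then \eqref{rec} becomes
\begin{equation}\label{frob}
\varepsilon p^{r+1}w=\sum_b(1+\pi t)^b\,\hat u'_{g_b}(p\chi),\qquad h=\sum_b(1+\pi t)^b\,\hat u_{g_b}(p\chi).
\end{equation}
From \eqref{moments}, \eqref{amice} and \eqref{frob} we read off
\begin{equation}\label{table}
\begin{array}{lll}
|w|_1\leq p^{-\sigma},&|w'|_1\leq p^{-r},&\\[2pt]
|w|_0\leq p,&|w'|_0\leq p^{1-\sigma},&|h|_0\leq p^{-\sigma},\\[2pt]
|w|_{-1/p}\leq p^{r+2-\sigma},\quad&&|h|_{-1/p}\leq p .
\end{array}
\end{equation}
For $0\leq i<j\leq2$ define
\[
W_{ij}=D^iw\,D^jh-D^jw\,D^ih=D^jw\,D^iw'-D^iw\,D^jw',\qquad A_{ij}=W_{ij}/\chi^{r-1}.
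\]
The next lemma says that the $A_{ij}$ are essentially Laurent polynomials of degree $O(L)$.

\begin{lemma}\label{A}
(a) The series $w$ vanishes to order at least $r+1$ at each non-zero root of $\chi$.

(b) Each $A_{ij}$ is a Laurent series on $0<|t|<p^{1/p}$. Its coefficient of $t^d$ has absolute value at most $p^{4-\sigma-|d|/p}$.

(c) One has $|A_{01}|_\rho\geq p^{-\sigma-O(L)}$ for $\rho=0$, $\rho=\frac12$ and $\rho=-\frac1{2p}$.
\end{lemma}

\begin{proof}
(a) Let $\zeta\neq1$ be a $p$-th root of unity and substitute $1+\pi t=\zeta e^y$ in \eqref{frob}. We find
\[
\varepsilon p^{r+1}w=\sum_{j\geq0}\frac{y^j}{j!}\sum_b\zeta^b\,u'_{g_b}\big((b+pz)^j\big).
\]
By \eqref{indep}, the inner sum vanishes for $j\leq r$.

(b) By (a), $A_{ij}$ has no pole at the non-zero roots of $\chi$. By \eqref{table}, $|W_{ij}|_1\leq p^{-\sigma-r}$ and $|W_{ij}|_{-1/p}\leq p^{r+3-\sigma}$. So $|A_{ij}|_\rho\leq p^{4-\sigma}$ at $\rho=1$ and in the limit $\rho\to-1/p$. This gives the bound on the coefficients.

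(c) We have $|u_1(z^{i_1})u'_1(z^{i_2})|=p^{-\sigma}$, whereas $|u_1(z^{i_2})u'_1(z^{i_1})|\leq p^{-r/2}<p^{-\sigma}$. So a $2\times2$ minor of the moments of $u_1,u'_1$ has absolute value $p^{-\sigma}$. Each $z^j$ with $j\leq r$ is an integral combination of the $n!\binom zn$ with $n\leq r$, and $|n!/\pi^n|\leq pr$. Hence some minor of the coefficients of $w,w'$ in degrees at most $r$ has absolute value at least $p^{-\sigma-O(L)}$. Lemma \ref{wronski} gives the claim for $\rho=0$. The other two cases follow, because $\log|A_{01}|_\rho$ is convex and at most $4-\sigma$ on $[-1/p,1]$.
\end{proof}

We can now prove the first half of Theorem \ref{local}.

\begin{prop}\label{pow}
One has $\log\|x\|_{\Pow}=-\sigma+O(L)$.
\end{prop}

\begin{proof}
The lattice $\Pow$ is spanned by the $K$-translates of $Y^r=z^0$. So $\|x\|_{\Pow}\leq p^{-\sigma}$.

Let $t_0$ be a non-zero root of $\chi$, and let $|\cdot|_*$ be the Gauss norm of the disc $|t-t_0|\leq1/p$. By Lemma \ref{A}(b),(c) and the Newton polygon, $A_{01}$ has $O(L)$ zeros on $|t|=1$. Therefore $|A_{01}|_*\geq p^{-\sigma-O(L)}$. Since $|\chi|_*=1/p$, we get $|W_{01}|_*\geq p^{-\sigma-r-O(L)}$.

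On the other hand $|W_{01}|_*\leq p\,|w|_*|h|_*$. Here $|w|_*\leq p^{-r}$ by Lemma \ref{A}(a) and \eqref{table}, and $|h|_*\leq\max_b|\hat u_{g_b}|_2$ by \eqref{frob}. Using \eqref{amice}, we find $b$ and $j$ with
\[
p^{-2j}|u_{g_b}(z^j)|\geq p^{-\sigma-O(L)} .
\]
By \eqref{moments}, $j=O(L)$, and in particular $j\leq r$.

Consider the polynomial
\[
F(y)=u_{g_b}\big((1+p^2yz)^r\big)=\sum_i\tbinom rip^{2i}u_{g_b}(z^i)\,y^i .
\]
Its Gauss norm is at least $p^{-\sigma-O(L)}$, and its $i$-th coefficient has absolute value at most $p^{-\sigma-i}$. So the last index $d$ at which the Gauss norm is attained is $O(L)$. The $d$-th finite difference of $F$ at $0$ has absolute value $|d!|\,|F|_0$. Hence $|F(y)|\geq p^{-\sigma-O(L)}$ for some $y\in\Z$. As $(Y+p^2yX)^r\in\Pow$, this gives the lower bound.
\end{proof}

The second half rests on the absence of gaps among the coefficients $w_j$ of $w$.

\begin{prop}\label{nogap}
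There is a constant $C_1=C_1(p)$ with the following property. For every real $\mu\in[\sigma,p\sigma]$ there is an integer $j\in[0,r]$ with
\[
|j-\mu|\leq C_1L\qquad\text{and}\qquad\log\Big\|\binom zj\Big\|\geq\frac j{p-1}-C_1L .
\]
\end{prop}

\begin{proof}
It suffices to find $j=\mu+O(L)$ with $|w_j|\geq p^{-O(L)}$. Indeed, such a $j$ is at most $r$ by Lemma \ref{sigma}, and then $|w_j|\leq|\pi|^j\|\binom zj\|$.

\emph{Step 1: three large coefficients.} By Lemma \ref{A}(c),
\[
|w|_{1/2}|w'|_{1/2}\geq|W_{01}|_{1/2}\geq p^{-\sigma-r/2-O(L)} .
\]
By \eqref{table} and convexity, $|w'|_{1/2}\leq p^{(1-\sigma-r)/2}$. So $|w|_{1/2}\geq p^{-\sigma/2-O(L)}$. But \eqref{table} also gives $|w_j|p^{(\sigma-j)/2}\leq p^{1-|j-\sigma|/2}$ for all $j$. Hence there is an index
\[
j_0=\sigma+O(L)\quad\text{with}\quad|w_{j_0}|\geq p^{-O(L)} .
\]
Next take $\rho=-\frac1{2p}$. We have $|w|_\rho|h|_\rho\geq p^{r/2-\sigma-O(L)}$, while $|w|_\rho\leq p^{(r+3-\sigma)/2}$ and $|h|_\rho\leq p^{(1-\sigma)/2}$. So both upper bounds are attained up to a factor $p^{O(L)}$. By \eqref{table},
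\[
|h_j|\,p^{j/(2p)+\sigma/2}\leq p^{1-|j/p-\sigma|/2},\qquad
|w_j|\,p^{j/(2p)-(r-\sigma)/2}\leq p^{2-|j/p-(r-\sigma)|/2}.
\]
Hence there are indices $j_1=p\sigma+O(L)$ and $j_2=p(r-\sigma)+O(L)$ with
\[
|h_{j_1}|\geq p^{-\sigma-O(L)},\qquad|w_{j_2}|\geq p^{-O(L)} .
\]
Moreover $|w_{j_1}h_{j_2}|\leq p^{2-j_2/p}\leq p^{-\sigma-r/5+O(L)}$. As $r$ is large, $j_1<j_2$ and
\begin{equation}\label{minor}
|w_{j_1}h_{j_2}-w_{j_2}h_{j_1}|\geq p^{-\sigma-O(L)} .
\end{equation}

\emph{Step 2: truncation.} If $j_1\leq j_0$, then $\sigma=O(L)$ and we take $j=j_0$. Otherwise choose an integer $n=\mu+O(L)$ with $j_0<n\leq j_1$, and put $F=\sum_{j<n}w_jt^j$. The minor of the coefficients of $F,w,h$ in the degrees $j_0,j_1,j_2$ is $w_{j_0}$ times the minor in \eqref{minor}. The Wronskian of $F,w,h$ is $\chi^{r-1}\mathcal DF$, where
\[
\mathcal D=A_{01}D^2-A_{02}D+A_{12}.
\]
So Lemma \ref{wronski} gives $|\mathcal DF|_0\geq p^{-\sigma-O(L)}$.

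On the other hand $\mathcal Dw=0$, so $\mathcal DF=-\mathcal D(w-F)$. Estimate the coefficients of degree at least $n$ from the left side, and those of degree less than $n$ from the right side. Lemma \ref{A}(b) yields
\[
|\mathcal DF|_0\leq p^{4-\sigma}\sup_j|w_j|\,p^{-|j-n|/p}.
\]
Thus $|w_j|p^{-|j-n|/p}\geq p^{-O(L)}$ for some $j$. Since $|w_j|\leq p$, this $j$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The first formula follows from Proposition \ref{pow} and Lemma \ref{sigma}. By \eqref{heckem} and Lemma \ref{jensen}(b), $\log\|x\|_{\Num}\leq m\nu+n_m/(p-1)$ for all $m$. By \eqref{minform}, this is the upper bound in the second formula.

For the lower bound we construct a polynomial in $\Num$ which is close to a binomial coefficient at one vertex and is small at the other vertices of the same depth. Let $C_2\geq p$ be a large constant, to be fixed below. As $r$ is large, $n_0\geq\sigma+C_2L$. Let $m$ be maximal with $n_m\geq\sigma+C_2L$, and put
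\[
\mu=\min(p\sigma,\ n_m-C_2L)\in[\sigma,p\sigma].
\]
Let $j$ be given by Proposition \ref{nogap}. Let $n$ be the largest multiple of $p$ not exceeding $n_m$. Then $d:=n-j\geq(C_2-C_1)L-p$, which is positive for $C_2$ large.

Put $e=p^mn$. Then $e+e/p\leq r$, and we may define
\[
\Theta=\frac{Y^{r-e-e/p}}{e!}\prod_{0\leq b<e}(X-bY)\prod_{0\leq b<e/p}(Y-pbX)\in V .
\]
The polynomial $\Theta(z,1)$ is a $\Z_p[z]$-multiple of $\binom ze$. The polynomial $\Theta(1,pz)$ is a $\Z_p[z]$-multiple of $\binom z{e/p}$, because $v(e!)=e/p+v((e/p)!)$. So $\Theta\in\Num$. Separating the factors $X-bY$ with $p^m\mid b$ shows that
\[
\Theta(p^mz,1)=\binom zn\,U(z),\qquad U\in\Z_p[pz],\quad U(0)=\pm1 .
\]
By truncating $U^{-1}$, choose $R\in\Z_p[pz]$ of degree at most $d$ with $RU\equiv1\bmod p^d$. Define
\[
S(z)=\frac{n!}{j!}\cdot\frac{R(z)}{\prod_{j\leq b<n}(z-b)},\qquad P=\Theta\cdot S\Big(\frac X{p^mY}\Big).
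\]
The denominator divides $\Theta$, so $P\in V$. We have $P(p^mz,1)=\binom zjRU$, and
\begin{equation}\label{Sbound}
|S(z)|\leq p^{-d}\,|n!/j!|\leq1\qquad\text{for }z\in\mathbb P^1(\C_p)\text{ with }|z|\geq p .
\end{equation}
These two facts show that $P\in\Num$.

Now apply \eqref{heckem} to $P$. There are three kinds of terms.
\begin{itemize}
\item For $\Lambda=g\Lambda^\circ$ with $g=\mathrm{diag}(p^m,1)$, the vector $x_\Lambda(P)$ differs from $g\,x(\binom zj)$ by at most $p^{j/(p-1)-d}$ in norm.
\item Any other cyclic lattice of depth $m$ corresponds to a disc on which $|X/(p^mY)|\geq p$. By \eqref{Sbound} and Lemma \ref{jensen}(b) for $\Theta$,
\[
\log|P|_\Lambda\leq\frac{n_m}{p-1}-d-v(n!)+v(j!)\leq\frac j{p-1}-d+C_3L,
\]
where $C_3$ does not depend on $C_2$.
\item For $\Lambda\subset p\Lambda^\circ$ we have $\log|P|_\Lambda\leq-r/3<-C_1L$.
\end{itemize}
Fix $C_2$ so large that $d>(C_1+C_3)L$. By Proposition \ref{nogap}, the vector $g\,x(\binom zj)$ then has strictly larger norm than all the other contributions. Hence
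\[
\log\|x\|_{\Num}\geq\log\|P\|\geq m\nu+\frac\mu{p-1}-O(L).
\]
If $\mu=n_m-C_2L$, we conclude by \eqref{minform}. Otherwise $\mu=p\sigma<n_0-C_2L$. Then $\sigma<\lfloor\frac{r+1}{p+1}\rfloor$, so $\sigma=\nu$ by Lemma \ref{sigma}. The maximality of $m$ gives $n_{m+1}<\nu+C_2L$. Therefore
\[
m\nu+\frac\mu{p-1}=(m+1)\nu+\frac\nu{p-1}\geq(m+1)\nu+\frac{n_{m+1}}{p-1}-O(L),
\]
and we conclude by \eqref{minform} again.
\end{proof}

\section{Change of lattice}

We first compare the norms at finite level with those of completed cohomology. In the next two lemmas, $M$ is any $K$-stable lattice in $V$.

\begin{lemma}\label{lazard}
For all $n$, the group $H^1(\SL_2(\Z_p),M/p^n)$ is killed by $p^{O(L)}$.
\end{lemma}

\begin{proof}
Let $K_e\subset\SL_2(\Z_p)$ be the principal congruence subgroup of level $p^e$, and let $c=\lceil\log(r+1)\rceil$. Each $g\in K_2$ acts unipotently on $M/p$. So $g^{p^c}$ acts trivially on $M/p$, and $g^{p^{c+1}}$ acts trivially on $M/p^2$. Thus $K_e$ acts trivially on $M/p^2$ for $e=c+3$.

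By \cite[Theorem 3.3.3]{HKN}, if a uniform pro-$p$ group acts on a finite free $\Z_p$-module trivially modulo $p^2$, then its cohomology is isomorphic to that of its Lie algebra. The Lie algebra of $K_e$ is $\mathfrak g=p^e\mathfrak{sl}_2(\Z_p)$. A multiple of the Casimir element is central in $U(\mathfrak g)$, acts as zero on $\Z_p$, and acts as $p^{2e}r(r+2)$ on $M$. So this scalar kills $H^*(\mathfrak g,M)=\mathrm{Ext}^*_{U(\mathfrak g)}(\Z_p,M)$, and its square kills $H^1(K_e,M/p^n)$. The index of $K_e$ is at most $p^{3e}$, so corestriction finishes the proof.
\end{proof}

\begin{lemma}\label{norms}
(a) For $\varphi\in H^1_c(\Gamma,V)$, the norm of $\varphi$ with respect to $H^1_c(\Gamma,M^\vee)$ equals $\|x_\varphi\|_M$.

(b) For $\varphi\in H^1(\Gamma,V)$, the norm of $\varphi$ with respect to the image of $H^1(\Gamma,M^\vee)$ lies between $\|x_\varphi\|_M$ and $p^{O(L)}\|x_\varphi\|_M$.
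\end{lemma}

\begin{proof}
Part (a) and the lower bound in (b) are clear from (H3). Let $\varphi\in H^1(\Gamma,M^\vee)$ satisfy $\|x_\varphi\|_M\leq p^{-n}$. Then $\varphi$ maps to zero in $H^1(\Gamma,\mathcal C(K,M^\vee/p^n))$. By Shapiro's lemma, $\varphi\bmod p^n$ vanishes on $\Gamma\cap\Gamma(p^e)$ for some $e$. As $\Gamma$ is dense in $\SL_2(\Z_p)$, this class is inflated from $H^1(\SL_2(\Z_p),M^\vee/p^n)$. By Lemma \ref{lazard}, $p^{O(L)}\varphi$ is divisible by $p^n$.
\end{proof}

\begin{prop}\label{change}
For $M=\Num$ and $M=\Pow$, one has $c(f,M)=c(f,\Sym)+\Psi(\nu)+O(L)$.
\end{prop}

\begin{proof}
Suppose first that $\nu>0$, and let $M$ be any one of the three lattices. Put $e^\pm=e_f(1\pm\iota)/2$. The norm of $e_f$ on $H(M)$ agrees, up to a factor $|2|$, with the larger of the norms of $e^+$ and $e^-$. Fix a sign. By (H1) and (H2), there are non-zero classes $\varphi,\varphi'\in e_fH$, independent of $M$, with $e^\pm\psi=[\psi,\varphi']\varphi$ for all $\psi\in H$.

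By (H2) and Lemma \ref{norms}(b), the norm of the functional $[\,\cdot\,,\varphi']$ on $H(M)$ is $\|x_{\varphi'}\|_M$, up to a factor $p^{O(L)}$.

Let $\varphi_c\in H^1_c(\Gamma,V)$ be the lift of $\varphi$ with the same Hecke eigenvalues. The idempotent $1-\lim_nT_p^{n!}$ preserves $H^1_c(\Gamma,M)$. By (H1), it sends every lift of $\varphi$ to $\varphi_c$. So the norm of $\varphi$ in $H(M)$ is the norm of $\varphi_c$ in $H^1_c(\Gamma,M)$. This is $\|x_{\varphi_c}\|_{M^\vee}$ by Lemma \ref{norms}(a). Thus
\[
\log\|e^\pm\|_{H(M)}=\log\|x_{\varphi_c}\|_{M^\vee}+\log\|x_{\varphi'}\|_M+O(L).
\]
Both $x_{\varphi_c}$ and $x_{\varphi'}$ are eigenmaps of slope $\nu$. If $M$ is $\Num$ or $\Pow$, then $\{M,M^\vee\}=\{\Num,\Pow\}$. By Theorem \ref{local} and \eqref{symdual}, the right side then exceeds its value for $\Sym$ by $-\nu_0+(\nu_0+\Psi(\nu))+O(L)$. This holds for both signs, as required.

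Now let $\nu=0$, so that $\Psi(\nu)=0$. Choose $m$ with $p^m\geq r$. Let $\delta$ be an integral matrix of determinant $p^m$. By Lemma \ref{jensen}(b), the map $P\mapsto P\circ\delta$ sends $\Num$ into $p^{-1}\Sym$. By transposition, such maps send $\Sym^\vee$ into $p^{-1}\Pow$. Hence
\[
p^{O(L)}\,T_p^{2m}H(\Num)\subset H(\Pow)\subset H(\Sym)\subset H(\Num).
\]
Since $e_fT_p^{2m}=T_p^{2m}e_f$ is a unit multiple of $e_f$, the three norms of $e_f$ agree up to a factor $p^{O(L)}$.
\end{proof}

\section{Comparison with $q$-expansions}

In this section scalars are extended to $\C_p$. For a cusp form $F$, let $|F|$ be the largest absolute value of its Fourier coefficients.

Choose $\ell_0\in\{3,4\}$ prime to $p$, and add a full level $\ell_0$ structure to the tame level $\Gamma_1(N)$. The space $\widetilde H^1$ is the subspace of invariants, under a group of order at most $96$, in the completed cohomology of the new level. The two norms on it agree up to a bounded factor. All classes constructed below are invariant, so we may compute their norms at the new level.

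Let $\cX$ be the compactified perfectoid modular curve of this tame level. We use the following results of Scholze \cite[Chapters III and IV]{Sc}, in the form given in \cite[\S\S4.1 and 4.4]{Pa}.

(P1) The Hodge--Tate map sends the universal basis $\tau_1,\tau_2$ of the Tate module to sections $s_1,s_2$ which generate $\omega$. They define a $G$-equivariant map $\pi_{\rm HT}:\cX\to\mathbb P^1$ with $\pi_{\rm HT}^*\cO(1)=\omega$. This map is invariant under the Hecke correspondences away from $p$.

(P2) For each integer $m$, the sets
\[
\cU=\{|s_2|\leq p^{-m}|s_1|\},\qquad\cU'=\{|s_2|\geq p^{-m}|s_1|\}
\]
and their intersection are affinoid perfectoid. Functions of finite level are dense in their rings of functions.

(P3) For $i=0,1$, the group $H^i(\cX,\cO^+)$ is equivariantly almost isomorphic to the unit ball of the completed cohomology in degree $i$ with coefficients in $\C_p$. In particular, it is almost torsion free, and global functions are constant on connected components.

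By (P2), the groups in (P3) are almost computed by the \v Cech complex of the cover $\{\cU,\cU'\}$.

We measure sections of $\omega^k$ at a point by means of the semistable model of the elliptic curve. By the $q$-expansion principle, a form $F$ of level $N$ has size at most $|F|$ everywhere. The next lemma is a form of Fargues' relation between the Hodge--Tate map and canonical subgroups \cite{Fg}.

\begin{lemma}\label{HT}
Let $m\geq0$. At every rank one point of $\cU$, one has $v(s_1)=O(p^{-m})$.
\end{lemma}

\begin{proof}
There is a constant $\delta$ with $\min(v(s_1),v(s_2))\leq\delta$ for every elliptic curve and every basis of its Tate module. This follows from (P1) and the quasi-compactness of $\cX$, for one fixed tame level. At a cusp, or for multiplicative reduction, the minimum is $0$, so $v(s_1)=0$ on $\cU$.

Suppose that the reduction is good, and let $\mathcal G_0$ be the $p$-divisible group. For $0\leq i\leq m$ let $\mathcal G_i$ be its quotient with Tate module $\langle\tau_1,p^{-i}\tau_2\rangle$. Let $\delta_i$ be the valuation of the Hodge--Tate image of $\tau_1$ in $\omega_{\mathcal G_i^\vee}$. The image of $p^{-i}\tau_2$ is no larger, so $\delta_i\leq\delta$.

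Let $C_i$ be the kernel of $\mathcal G_i\to\mathcal G_{i+1}$, and let $b_i$ be the degree of $C_i^\vee$, that is, the normalised length of $\omega_{C_i^\vee}$. By functoriality $\delta_{i+1}=\delta_i+b_i$. The group scheme $Q=\mathcal G_i[p]/C_i$ is isomorphic to $C_i^\vee$ and is generated by the image of $\tau_1$. By the classification of Tate and Oort \cite{TO}, its non-zero points have a coordinate of valuation $b_i/(p-1)$. Their Hodge--Tate images are this coordinate times a generator of $\omega_{Q^\vee}$. The latter is a quotient of $\omega_{\mathcal G_i^\vee}$ of length $1-b_i$.

If $b_i<1/2$, it follows that $\delta_i=b_i/(p-1)$, and so $\delta_{i+1}=p\delta_i$. Since $\sum b_i\leq\delta$, at most $2\delta$ indices have $b_i\geq1/2$. Therefore $v(s_1)=\delta_0\leq\delta p^{2\delta-m}$.
\end{proof}

\begin{prop}\label{ES}
There is a linear map $J:S_k(\Gamma,\C_p)\to H\otimes\C_p$, commuting with $e_f$, such that
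\[
\log\|x_{J(F)}\|_{\Pow}=\log|F|+O(L)\qquad\text{for all }F\neq0 .
\]
\end{prop}

\begin{proof}
Take $m=\lceil\log k\rceil$ in (P2). Pulling back by $\pi_{\rm HT}$ and multiplying by $F$ gives a $K$-equivariant map
\[
H^1(\mathbb P^1,\cO(-k))\to H^1(\cX,\cO).
\]
The source is $V$ twisted by a power of the determinant. We remove the twist by multiplying by the corresponding power of the function $\det$ on $K$, which is an isometry of $\widetilde H^1$. By (H3), the result is $x_{J(F)}$ for a class $J(F)$.

By (P1), and with the usual normalisations, $J$ commutes with $T_\ell$ for $\ell\nmid6Np$. It is the embedding of \cite{Fa}; compare \cite{Ho}. (If the conventions interchange $T_\ell$ and its transpose, compose with $w_N$, which preserves the lattices.) By strong multiplicity one, $J$ takes values in $H\otimes\C_p$ and commutes with $e_f$.

Let $\gamma\in K$ be the unipotent element with $\gamma s_1=s_1+s_2$ and $\gamma s_2=s_2$. It preserves $\cU$ and $\cU'$. Consider the \v Cech cocycle $\xi=s_1^{1-k}s_2^{-1}$. The section
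\[
(\gamma-1)\xi=s_2^{-1}\big((s_1+s_2)^{1-k}-s_1^{1-k}\big)
\]
is regular on $\cU$, and equals $(1-k)s_1^{-k}$ where $s_2=0$. In particular the class of $\xi$ on $\mathbb P^1$ is fixed by $\gamma$. So we may scale the identification with $V$ so that $\xi$ corresponds to the $r$-th power of a primitive linear form. Then $\|x_{J(F)}\|_{\Pow}$ is the norm $\eta$ of the class of $F\xi$.

\emph{Upper bound.} On $\cU\cap\cU'$ we have $|s_2|=p^{-m}|s_1|$. By Lemma \ref{HT}, the function $F\xi$ is bounded there by $|F|\,p^{m+O(k/p^m)}$. So $\eta\leq p^{O(L)}|F|$ by (P3).

\emph{Lower bound.} Let $\eta'>\eta$, and call a function \emph{small} if it is bounded by $p^{O(1)}\eta'$. By (P3) we can write
\[
F\xi=\alpha-\alpha'+\beta\quad\text{on }\cU\cap\cU',
\]
with $\alpha$ regular on $\cU$, $\alpha'$ regular on $\cU'$, and $\beta$ small. Apply $\gamma-1$. The function
\[
\Phi=F\cdot(\gamma-1)\xi-(\gamma-1)\alpha
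\]
on $\cU$ and the function $-(\gamma-1)\alpha'$ on $\cU'$ differ on the overlap by a small function. As $H^1(\cX,\cO^+)$ is almost torsion free, this difference is the coboundary of a pair of small functions. Hence $\Phi$ is the sum of a global function and a small function. By (P2) this remains true after replacing $\alpha$ in the definition of $\Phi$ by a nearby function of finite level.

Evaluate $\Phi$ at the Tate curves with parameter $q$, where $0<|q|<1$. Take for $\tau_2$ a fixed compatible system of $p$-power roots of unity, and for $\tau_1$ a compatible system of $p$-power roots of $q$. These points lie on one connected component. At them $s_2=0$, and $s_1$ is a constant unit times the canonical differential. So $F\cdot(\gamma-1)\xi$ takes the value $(k-1)F(q)$, up to a constant unit.

The function $\alpha$ has an expansion in $q^{1/(\ell_0p^n)}$ for some $n$. The element $\gamma$ multiplies this parameter by a $p^n$-th root of unity. So $(\gamma-1)\alpha$ contains no integral power of $q$. The expansion of $\Phi$ minus a constant is small on the punctured open unit disc, so all its coefficients are small. Looking at the positive integral powers of $q$, we get $|k-1|\,|F|\leq p^{O(1)}\eta'$. Since $v(k-1)\leq L$, the proof is complete.
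\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA} and \ref{ThmB}]
Give $H\otimes\C_p$ the norm defined by $H^\sharp(\Num)$. By Proposition \ref{ES} and Lemma \ref{norms}(b), the map $J$ distorts norms by at most $p^{O(L)}$. So $p^{c(f)}$ is at most $p^{O(L)}$ times the norm of $e_f$ on $H^\sharp(\Num)$. By (H2), the latter is $p^{c(f,\Pow)+O(1)}$. Thus
\[
c(f)\leq c(f,\Pow)+O(L).
\]
By (H1), $c(f,\Pow)$ and $c(f,\Num)$ are at most $c(f)$. Both theorems now follow from Proposition \ref{change}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The stabiliser of a cusp contains a conjugate of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)^{\Z}$, with index dividing $2N$. As $p\nmid N$, the first cohomology of this subgroup in $\Sym$ is the cokernel of $Q(z)\mapsto Q(z+1)-Q(z)$. For $j<r$, the monomial $z^j$ is the image of $B_{j+1}(z)/(j+1)$, and $p$ times a Bernoulli polynomial is $p$-integral. So the torsion of the cokernel is killed by $p^{O(L)}$. By (H1) and \eqref{symdual}, the norms defined by $H(\Sym)$ and $H^\sharp(\Sym^\vee)$ therefore agree up to $p^{O(L)}$.

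Since $f$ has trivial character, $r$ is even and the cup product is alternating. Hence $e^\pm\psi=\langle\psi,\varphi^\mp\rangle\varphi^\pm/\langle\varphi^\pm,\varphi^\mp\rangle$. By (H2),
\[
c(f,\Sym)=v(\langle\varphi^+,\varphi^-\rangle)+O(L).
\]
Pair the class of $f(\tau)(X-\tau Y)^rd\tau$ with its complex conjugate, which is $\pm(\Omega^+\varphi^+-\Omega^-\varphi^-)$. This gives $2\langle\varphi^+,\varphi^-\rangle=\pm\mathcal P(f)$. Now apply Theorem \ref{ThmA}.
\end{proof}

\section{Examples in slope $1$}

In this section we prove Theorem \ref{ThmC}. Let $p=13$ and $\Gamma=\SL_2(\Z)$.

The form $\Delta$ is ordinary at $13$, since $\tau(13)=-577738$, and its residual representation $\bar\rho$ is absolutely irreducible. Its Hida family has a member of weight $0$. Applying $q\,d/dq$ to that member gives an overconvergent cuspidal eigenform of weight $2$ and slope $1$ \cite{Co96}. Its residual representation is the twist of $\bar\rho$ by the cyclotomic character. Let $\mathfrak m$ be the corresponding non-Eisenstein maximal ideal of the Hecke algebra away from $13$.

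This eigenform lies in a Coleman family \cite{Co97,CM}. So there is an $n$ such that every weight $k\equiv2\bmod12\cdot13^n$ carries an overconvergent cuspidal eigenform of slope $1$ belonging to $\mathfrak m$. Take such a $k\geq200$. The form is classical by \cite{Co96}, and it is old at $13$ because $1\neq(k-2)/2$. It therefore comes from an eigenform $f$ of level one with $\nu=1$. We show that $c(f,\Sym)=0$ and $c(f)>0$.

We use the filtration by powers of $\theta=X^pY-XY^p$, as in \cite{AS} and \cite{BG}. Let $\Gr^i$ be the part of degree $r$ of $\theta^i\F_p[X,Y]/\theta^{i+1}\F_p[X,Y]$. If $r-14i\geq13$, then $\Gr^i$ is the space of homogeneous functions of degree $r-14i$ on $\F_p^2\setminus\{0\}$, twisted by $\det^{-i}$. Note that $r-14i\equiv-2i\bmod12$.

The functor $H^1(\Gamma,\,\cdot\,)_{\mathfrak m}$ is exact, since $\mathfrak m$ is not Eisenstein. By Shapiro's lemma, its value on $\Gr^i$ is computed by cusp forms of weight $2$ and level $13$. There are no such forms with trivial character, and there is one for each of the two characters of order $6$. Hence
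\begin{equation}\label{dims}
H^1(\Gamma,\Gr^0)_{\mathfrak m}=0,\qquad\dim H^1(\Gamma,\Gr^1)_{\mathfrak m}\leq2 .
\end{equation}

Let $M_i$ be the part of degree $r$ of the ideal $(p,\theta)^i\subset\Z_p[X,Y]$, and put $\mathcal L_i=H^1(\Gamma,M_i)_{\mathfrak m}$, with coefficients in $\Z_p$. These are lattices in one space, and $\mathcal L_0\otimes\cO=H(\Sym)_{\mathfrak m}$. We have $M_0/M_1=\Gr^0$, and $M_1/M_2$ is an extension of $\Gr^1$ by $\Gr^0$. By \eqref{dims}, $\mathcal L_1=\mathcal L_0$ and $\mathcal L_0/\mathcal L_2\cong H^1(\Gamma,\Gr^1)_{\mathfrak m}$.

For an integral matrix $\delta$ one has $\theta\circ\delta\equiv\det(\delta)\theta\bmod p$. So $T_p\mathcal L_i\subset p^i\mathcal L_0$. Thus $T_p/p$ is an endomorphism of $\mathcal L_0$, and its reduction modulo $p$ factors through $\mathcal L_0/\mathcal L_2$. The idempotent $\lim_n(T_p/p)^{n!}$ therefore has rank at most $\dim H^1(\Gamma,\Gr^1)_{\mathfrak m}\leq2$. It is the identity on the two-dimensional space $e_fH$, so it equals $e_f$. This proves that $c(f,\Sym)=0$, and also that equality holds in \eqref{dims}.

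Finally $\Gr^{13}\cong\Gr^1$ as a $K$-module, so $\mathcal L_0$ has rank at least $4$. Hence a second normalised eigenform $f'\neq f$ of weight $k$ belongs to $\mathfrak m$. As $T_p/p$ is integral on $\mathcal L_0$, we have $a_p(f')\equiv0\equiv a_p(f)$. So all Fourier coefficients of $f$ and $f'$ are congruent, and $c(f)>0$. This proves Theorem \ref{ThmC}.\qed

\end{document}
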